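\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{Selection by fractional noise for scalar ODE\\ with an arbitrary continuous drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zero noise limit of $dX=b(X)dt+\eps\,dW$, where $W$ is a fractional Brownian motion and $b$ is merely continuous. Our main estimate is that, when $b\ge0$, the mean exit time from an interval $I$ is at most $C_H\int_I dx/b$, whatever the drift and the intensity of the noise. We deduce that, for every continuous $b$ and every $H\in(0,1)$, the limits are extremal solutions of the ODE up to an initial delay. There is no delay if the drift has constant sign and the ODE can leave the initial point. There is also no delay if the ODE can leave it in both directions, provided that $H\ge1/2$ or $b$ is locally nondecreasing. This extends the theorem of Bafico and Baldi to fractional noise, for which it was known for power-law drifts. Finally, we construct a drift for which Brownian noise selects the maximal solution, while fractional noise with any $H>1/2$ selects the minimal one.
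\end{abstract}

\section{Introduction}

Let $b:\RR\to\RR$ be continuous with at most linear growth, let $W$ be a fractional Brownian motion (fBm) with Hurst index $H\in(0,1)$, and consider
\begin{equation}\label{eq:sde}
X^\eps_t=\int_0^t b(X^\eps_s)\,ds+\eps W_t .
\end{equation}
This equation has a unique solution for $\eps>0$ (Lemma \ref{lem:unique}), whereas the problem $\dot x=b(x)$, $x_0=0$ may have many. Its solutions can go up or down, and they can rest for some time at any zero of $b$ that they reach. The selection problem asks which of them appear in the limit $\eps\to0$.
\medskip

For Brownian motion, Bafico and Baldi \cite{BB82} answered this question at an isolated zero of a general continuous drift: the noise selects the extremal solutions, which leave the zero at once. Fjordholm, Musch and Pilipenko \cite{FMP22} treated bounded measurable drifts. These general results use the explicit formulas available for one-dimensional diffusions. For power-law drifts there are also probabilistic proofs \cite{DF14,Tre13} and large deviation estimates \cite{GHR01}.
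\medskip

Without the Markov property much less is known. Pilipenko and Proske \cite{PP18} considered self-similar noises and the drift equal to $\pm A^\pm|x|^\gamma$ on the two half-lines, with $\gamma\in(0,1)$. Gassiat and M\k{a}dry \cite{GM24} considered fBm and the same drift for $1-\frac1{2H}<\gamma<1$, including negative exponents, and obtained subexponential tail estimates. Both works rescale \eqref{eq:sde} to a single equation with $\eps=1$, and both use the monotonicity of $b$ on each half-line. We are not aware of a result for fractional noise and a general drift.
\medskip

A general drift has no characteristic scale, and its zeros need not be isolated. Take for instance $b(x)=\operatorname{dist}(x,K)^{1/4}$, with $K$ the triadic Cantor set. Then $1/b$ is locally integrable, and a solution of the ODE can distribute its resting time over $K$ according to any finite measure. We show that such phenomena are all controlled by one inequality.

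\begin{theorem}\label{thm:intro}
For each $H\in(0,1)$ there is a constant $C_H$ such that, for every $\eps>0$ and every bounded open interval $I\ni0$ on which $b\ge0$,
\begin{equation}\label{eq:intro}
\EE\big[\inf\{t\ge0: X^\eps_t\notin I\}\big]\le C_H\int_I\frac{dx}{b(x)} .
\end{equation}
Consequently, if $b\ge0$ and $1/b$ is locally integrable, then $X^\eps$ converges in probability to the solution of the ODE that never rests, which is given by $\int_0^{x_t}dy/b(y)=t$.
\end{theorem}

The integral in \eqref{eq:intro} is the time that the fastest solution of the ODE needs to cross $I$. The inequality says that noise cannot increase this time by more than a constant factor. The precise results are in Section \ref{sec:results}. They describe the possible limits for an arbitrary continuous drift, and they cover repelling zeros. They also show that the selected solution depends on the noise: changing $H$ can reverse the outcome with probability tending to one.

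\bigskip
\noindent\textbf{Difficulties and outline of the proof.}
The drift may be small on a complicated set. Near a point $x$, the process is carried by the noise below some length $\ell(x)$, and by the drift above it. This is a local version of the transition point of \cite{DF14}. We would like to show that crossing a distance $\ell(x)$ takes a time of order $(\ell(x)/\eps)^{1/H}$, and to sum these times.

The obstacle is that $x$ is reached at a random time. At that time the memory of the noise could be unfavourable at exactly the scale that matters near $x$. Arbitrarily many scales are involved, so a union bound over scales is useless. We proceed in three stages.
\begin{itemize}
\item \textbf{Stage 1: choice of the scales.} We cut $I$ into steps of slowly varying lengths, whose natural durations add up to at most $C\int_I dx/b$.
\item \textbf{Stage 2: the noise at the passage times.} We allot at least its natural duration to each step, even if the process is faster. Waiting in order to control the past is an idea from \cite{Hai05,PR20}, also used in \cite{GM24}. Here it has the effect that a bound on the mean durations of the previous steps controls the memory at all scales simultaneously, through Wald's identity.
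\item \textbf{Stage 3: climbing one step.} A process that does not advance must spend most of its time in the set where $b$ is small, and this set has small measure. We exclude this with an occupation estimate, obtained by the freezing method of \cite{FP10,DR14}. The resulting bound on the mean duration closes the induction.
\end{itemize}
At a repelling zero we need one more ingredient. For $H\ge1/2$ we show that the mean total variation of the drift term is at most $\EE|X^\eps_t|$. This takes the place of the It\^o--Tanaka formula used in \cite{Tre13}.

\bigskip
\noindent\textbf{Outline of the paper.}
Section \ref{sec:results} contains the statements and two preliminary lemmas. The exit time inequality is proved in Section \ref{sec:construction}, and the selection results in Section \ref{sec:proofs}. Two estimates on fBm are postponed to Section \ref{sec:technical}.

\subsection{Notation}

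Let $B$ be a two-sided Brownian motion with respect to a filtration $(\FF_t)_{t\in\RR}$ satisfying the usual conditions. We take
\[
W_t=\int_{-\infty}^t\big[(t-r)^{H-1/2}-(-r)_+^{H-1/2}\big]\,dB_r ,
\]
the normalizing constant being absorbed in $\eps$. We write $\EE_\tau$ and $\PP_\tau$ for conditioning on $\FF_\tau$, and $|S|$ for the Lebesgue measure of $S$. The oscillation of $w$ on an interval $J$ is $\osc_Jw$, and $\|w\|_{\alpha;J}$ is its $\alpha$-H\"older seminorm there. We set $1/0=\infty$. Convergence of paths is locally uniform on $[0,\infty)$. In Sections \ref{sec:construction} and \ref{sec:technical}, the constants $c,C$ depend only on $H$ and on exponents chosen in terms of $H$.

\section{Main results}\label{sec:results}

The exit time inequality requires no regularity of the drift, and it holds for supersolutions.

\begin{theorem}\label{thm:exit}
Let $H\in(0,1)$. For each $t_0\ge0$ and $D>0$ there is an $\FF_{t_0}$-measurable random variable $\Xi=\Xi(t_0,D)$, with $\EE\,\Xi\le C_H$, which has the following property. Let $\eps>0$, let $I$ be a bounded open interval, and let $b:I\to[0,\infty)$ be a Borel function with $\int_Idx/b\le D$. Let $X$ be a continuous adapted process, put $T=\inf\{u\ge0:X_{t_0+u}\notin I\}$, and suppose that
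\begin{equation}\label{eq:super}
X_t-X_s\ge\int_s^tb(X_r)\,dr+\eps(W_t-W_s),\qquad t_0\le s\le t\le t_0+T .
\end{equation}
Then $\EE_{t_0}[T]\le\Xi\,D$.
\end{theorem}

By reflection, the same bound holds for solutions with a nonpositive drift, with $|b|$ in place of $b$.

From now on, except in Section \ref{sec:construction}, $b$ is continuous on $\RR$ with at most linear growth. Put
\[
r_+=\sup\Big\{r\ge0:\ b\ge0\text{ on }(0,r),\ \int_0^r\frac{dy}{b(y)}<\infty\Big\},\qquad \Theta(x)=\int_0^x\frac{dy}{b(y)}\quad(0\le x\le r_+).
\]
Let $x^+_t=\Theta^{-1}(t)$ for $t<\Theta(r_+)$, and $x^+_t=r_+$ afterwards. Define $r_-\ge0$ and $x^-\le0$ symmetrically, using $-b(-\,\cdot)$. If $r_+>0$, then $x^+$ is the maximal solution of the ODE, and likewise $x^-$ is the minimal solution if $r_->0$. If $r_+=r_-=0$, the only solution is $0$.

\begin{theorem}\label{thm:main}
Let $H\in(0,1)$. The laws of $X^\eps$, $\eps\le1$, are tight, and the following hold as $\eps\to0$.
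\begin{enumerate}
\item[(a)] Every limit point is carried by the paths $t\mapsto x^{\pm}_{(t-\zeta)_+}$, with $\zeta\in[0,\infty]$.
\item[(b)] If $r_+>0$ and $b\ge0$ on a left neighbourhood of $0$, then $X^\eps\to x^+$ in probability.
\item[(c)] Suppose that $r_+>0$ and $r_->0$, and that either $H\ge1/2$ or $b$ is nondecreasing near $0$. Then every limit point has the form $p\,\delta_{x^+}+(1-p)\,\delta_{x^-}$ with $p\in[0,1]$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:intro} follows from Theorem \ref{thm:exit} and part (b). If $b$ is odd, symmetry forces $p=1/2$ in (c), so the laws converge. They also converge when $b$ is asymptotic to a power at $0$, and then no monotonicity is needed.

\begin{corollary}\label{cor:power}
Let $H\in(0,1)$. Suppose that $b(x)\sim A^+x^{\gamma_+}$ and $b(-x)\sim-A^-x^{\gamma_-}$ as $x\downarrow0$, where $A^\pm>0$ and $0<\gamma_+\le\gamma_-<1$. Then the law of $X^\eps$ converges to $p\,\delta_{x^+}+(1-p)\,\delta_{x^-}$. If $\gamma_+<\gamma_-$, then $p=1$. Otherwise $p$ depends only on $H$, $\gamma_+$ and $A^\pm$.
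\end{corollary}

In this class the steeper side wins for every $H$. For general drifts the winning side depends on the noise.

\begin{theorem}\label{thm:example}
There is a continuous drift $b$, with $xb(x)>0$ for $x\ne0$ and $r_+=r_-=\infty$, such that in probability
\[
X^\eps\to x^+\quad\text{if }H=1/2,\qquad\qquad X^\eps\to x^-\quad\text{for every }H>1/2 .
\]
\end{theorem}

\begin{remark}
The delay $\zeta$ in (a) cannot be removed without some assumption on both sides of the origin. Remark \ref{rem:trap} gives a drift with $r_+>0$ for which $X^\eps\to0$. For the particular drift $A^+x_+^\gamma$, part (b) is the fully asymmetric case discussed in \cite{GM24}, where its proof is attributed to M\k{a}dry's thesis.
\end{remark}

\begin{remark}
We have not been able to prove (c) for $H<1/2$ and a general non-monotone drift. The proof shows that the only missing point is the estimate \eqref{eq:AC}. Unlike \cite{GM24}, we do not treat sign-changing distributional drifts, and we give no subexponential tail bounds.
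\end{remark}

\subsection{Preliminaries}

The first lemma is classical, see \cite{Bin79}.

\begin{lemma}\label{lem:ode}
Every solution of $\dot x=b(x)$, $x_0=0$ is monotone. If it is nondecreasing, then $x_t\le r_+$ and
\begin{equation}\label{eq:clock}
\Theta(x_t)=\big|\{u\le t:\ b(x_u)>0\}\big| .
\end{equation}
\end{lemma}

\begin{proof}
By Sard's theorem, $b(y)\ne0$ for almost every value $y$ taken by $x$. Such a level can be crossed in one direction only, so $x$ is monotone. If $x$ is nondecreasing, then $b>0$ almost everywhere on $(0,x_t)$, and \eqref{eq:clock} is the change of variables $y=x_u$. In particular $x_t\le r_+$.
\end{proof}

Uniqueness for \eqref{eq:sde} is known under various assumptions, see \cite{NO02,CG16,BM24,SM26}. As we need it for continuous drifts and all $H$, we include a proof.

For a continuous path $w$ with $w_0=0$, the equation $x_t=\int_0^tb(x_s)ds+\eps w_t$ is an ODE for $x-\eps w$. By Peano's theorem it has a minimal solution $\underline X(w)$ and a maximal solution $\overline X(w)$. They are measurable and non-anticipative functions of $w$. If $k\in C^1([0,t])$ satisfies $k_0=0$ and $k'>0$, then
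\begin{equation}\label{eq:comparison}
\overline X(w)\le\underline X(w+k)\quad\text{on }[0,t].
\end{equation}
Indeed, the difference of the two sides is $C^1$, starts from $0$, and has a positive derivative whenever it vanishes.

\begin{lemma}\label{lem:unique}
Almost surely $\underline X(W)=\overline X(W)$.
\end{lemma}

\begin{proof}
Fix $t$, and let $k$ be a smooth compactly supported function with $k_u=u$ on $[0,t]$. It belongs to the Cameron--Martin space of $W$. Hence the law of $W+\lambda k$ tends to that of $W$ in total variation as $\lambda\downarrow0$. By \eqref{eq:comparison},
\[
\EE\arctan\overline X_t(W)\le\lim_{\lambda\downarrow0}\EE\arctan\underline X_t(W+\lambda k)=\EE\arctan\underline X_t(W).
\]
Since $\underline X\le\overline X$, the two coincide almost surely at each $t$, and both are continuous.
\end{proof}

\section{Construction of the passage times}\label{sec:construction}

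This section proves Theorem \ref{thm:exit}. Replace $X$ by $u\mapsto X_{t_0+Du}/(\eps D^H)$. The noise becomes an fBm with unit intensity, and $\int_Idx/b$ is divided by $D$. We may therefore assume that $t_0=0$ and $\eps=D=1$. The measure
\[
\mu(dx)=\one_I(x)\frac{dx}{b(x)}
\]
then has total mass in $(0,1]$. The process $A_t=X_{t\wedge T}-W_{t\wedge T}$ is continuous, adapted and nondecreasing, and $dA\ge b(X)dt$ on $[0,T]$.

We fix exponents depending only on $H$. Choose $\beta\in(1,1/H)$ and put $\nu=(1-\beta H)/3$. Then choose $\rho\in(0,1)$ so small that
\begin{equation}\label{eq:exponents}
\rho-1+\beta(H+\rho)\le-2\nu,\qquad \rho<\nu(1-H).
\end{equation}
Finally put $q=4/\rho$ and choose $0<\kappa<\min(\rho/2,H,1-H)$.

\subsection{Stage 1}

\begin{lemma}\label{lem:scales}
There are points $\inf I=y_0<y_1<\dots<y_N$, with $y_N\ge\sup I$, such that the numbers $\ell_j=y_{j+1}-y_j$ and $\delta_j=\ell_j^{1/H}$ satisfy:
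\begin{enumerate}
\item[(i)] $\delta_j\le1$, and $\delta_{j-1}\le C\delta_j$ for $j\ge1$;
\item[(ii)] $\mu([y_j-R,y_j+R])\le\delta_j\,(R/\ell_j)^\beta$ for all $R\ge\ell_j$;
\item[(iii)] $\sum_{j<N}\delta_j\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\chi=1/H-\beta>0$ and $Q(x,R)=[x-R,x+R]$, and define
\[
\ell(x)=\inf\big\{\ell>0:\ \mu(Q(x,R))\le\ell^{\chi}R^\beta\text{ for all }R\ge\ell\big\}.
\]
We have $\ell(x)\le1$. Taking $R=|I|$ shows that $\ell$ is bounded away from $0$ on $\bar I$. The infimum is then attained, because the intervals $Q(x,R)$ are closed. Set $y_{j+1}=y_j+\ell(y_j)$, and stop as soon as $y_j\ge\sup I$. This gives a finite sequence satisfying (ii).

If $R\ge\ell(x)+|x-z|$, then $Q(z,R)\subset Q(x,2R)$, so $\mu(Q(z,R))\le2^\beta\ell(x)^\chi R^\beta$. Therefore
\begin{equation}\label{eq:upper}
\ell(z)\le C\big(\ell(x)+|x-z|\big).
\end{equation}
By the minimality of $\ell_j$, there is $R_j\ge\ell_j/2$ such that
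\begin{equation}\label{eq:witness}
\mu(Q(y_j,R_j))>(\ell_j/2)^\chi R_j^\beta .
\end{equation}
Let $|z-y_j|\le2R_j$, so that $Q(y_j,R_j)\subset Q(z,3R_j)$. If $\ell(z)\le\ell_j/2$, then $\mu(Q(z,3R_j))\le\ell(z)^\chi(3R_j)^\beta$, and we can compare this with \eqref{eq:witness}. In all cases we obtain
\begin{equation}\label{eq:lower}
\ell(z)\ge c\,\ell_j\qquad\text{for }|z-y_j|\le2R_j .
\end{equation}
The choice $z=y_{j+1}$ gives (i).

To prove (iii), note that \eqref{eq:witness} gives $\delta_j\le2^\chi(\ell_j/R_j)^\beta\mu(Q(y_j,R_j))$. Let $z\in Q(y_j,R_j)$ and $y\in[y_j,y_{j+1}]$. Then $\ell_j\le C\ell(z)$ by \eqref{eq:lower}, and $\ell(z)+|z-y|\le CR_j$ by \eqref{eq:upper}. Hence
\[
\Big(\frac{\ell_j}{R_j}\Big)^\beta\le C\int_{y_j}^{y_{j+1}}\frac{\ell(z)^{\beta-1}}{(\ell(z)+|z-y|)^\beta}\,dy .
\]
We integrate in $z$ against $\mu$ and sum over $j$. Since $\beta>1$,
\[
\sum_j\delta_j\le C\int\mu(dz)\int_\RR\frac{\ell(z)^{\beta-1}}{(\ell(z)+|z-y|)^\beta}\,dy\le C\mu(\RR)\le C.\qedhere
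\]
\end{proof}

We now define the passage times. Let $\mathbb D=\{1,2,4,\dots\}$. Put $\tau_0=1$ and, for $j<N$,
\begin{equation}\label{eq:tau}
\tau_{j+1}=\tau_j+\delta_j\inf\big\{m\in\mathbb D:\ T\le\tau_j+m\delta_j\ \text{ or }\ X_{\tau_j+m\delta_j}\ge y_{j+1}\big\}.
\end{equation}
These are stopping times, and $\tau_{j+1}-\tau_j\ge\delta_j$. On $\{T>\tau_j\}$ we have $X_{\tau_j}\ge y_j$. Since $y_N\ge\sup I$, it follows that $T\le\tau_N$.

The noise before time $0$ will enter only through
\[
K=1+\sup_{v\ge1}v^{-2\kappa}\|B\|_{1/2-\kappa;[-v,0]} .
\]
The law of $v^{-\kappa}\|B\|_{1/2-\kappa;[-v,0]}$ does not depend on $v$ and has all moments. Summing over dyadic $v$ shows that $K$ has all moments too.

\begin{proposition}\label{prop:step}
There is a constant $C_*$ such that, with $\Lambda=C_*K^{q/2}$,
\begin{equation}\label{eq:induction}
\EE_0[\tau_{j+1}-\tau_j]\le\Lambda\,\delta_j\qquad\text{for all }j<N .
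\end{equation}
\end{proposition}

Together with Lemma \ref{lem:scales}(iii), this gives $\EE_0T\le1+C\Lambda$, which is Theorem \ref{thm:exit} with $\Xi=1+C\Lambda$.

We prove the proposition by induction. In the next two subsections $j$ is fixed, and \eqref{eq:induction} is assumed for all smaller indices. In particular $\tau_j<\infty$. The constants $C$ will not depend on $C_*\ge1$.

\subsection{Stage 2}

\begin{lemma}\label{lem:memory}
For every $m\ge1$, with $\Delta=m\delta_j$,
\[
\EE_0\big[(\osc_{[\tau_j,\tau_j+\Delta]}W)^q\big]\le C\big(\Lambda+K^qm^{\kappa q}\big)\Delta^{Hq}.
\]
\end{lemma}

\begin{proof}
Fix $v\ge\delta_j$. We first find a stopping time $\sigma$ such that
\begin{equation}\label{eq:sigma}
0\le\sigma\le(\tau_j-v)_+,\qquad \EE_0[\tau_j-\sigma]\le C\Lambda v .
\end{equation}
If $\delta_0+\dots+\delta_{j-1}<v$, take $\sigma=(1-v)_+$. Then $\EE_0[\tau_j-\sigma]\le v+\Lambda v$.

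Otherwise, let $i$ be the largest index such that $\delta_i+\dots+\delta_{j-1}\ge v$, and take $\sigma=\tau_i$. Each step lasts at least its natural duration, so $\tau_j-\sigma\ge v$. By the maximality of $i$ we have $\delta_{i+1}+\dots+\delta_{j-1}<v$. Thus $\delta_{i+1}\le v$, using $v\ge\delta_j$ if $i+1=j$. Lemma \ref{lem:scales}(i) now gives $\delta_i+\dots+\delta_{j-1}\le Cv$, and \eqref{eq:sigma} follows from the induction hypothesis.

Next we estimate
\begin{equation}\label{eq:M}
M(t,v)=v^{-\kappa}\|B\|_{1/2-\kappa;[t-v,t+v]}
\end{equation}
at $t=\tau_j$. Put $L=\lceil(\tau_j-\sigma)/v\rceil$ and
\[
M_i=v^{-\kappa}\|B\|_{1/2-\kappa;[\sigma+iv,\sigma+(i+1)v]},\qquad i\ge0 .
\]
The positive part of $[\tau_j-v,\tau_j+v]$ is covered by at most three of these intervals, with indices $i\le L$. Its negative part is contained in $[-v,0]$, and is empty unless $v>1$. Hence
\[
M(\tau_j,v)\le3\max_{i\le L}M_i+Kv^\kappa .
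\]
The variable $M_i$ is independent of $\FF_{\sigma+iv}$, and its law does not depend on $i$ or $v$. The event $\{i\le L\}$ belongs to $\FF_{\sigma+iv}$. Therefore
\[
\EE_0\max_{i\le L}M_i^q\le\sum_{i\ge0}\EE_0\big[\one_{\{i\le L\}}M_i^q\big]=C\,\EE_0[L+1]\le C\Lambda .
\]
For $v=2^k\Delta\le2^km$, we obtain
\[
\big(\EE_0M(\tau_j,2^k\Delta)^q\big)^{1/q}\le C\big(\Lambda^{1/q}+K2^{k\kappa}m^\kappa\big).
\]
We conclude by Lemma \ref{lem:pathwise} and Minkowski's inequality, since $\kappa<1-H$.
\end{proof}

\subsection{Stage 3}

For $m\in\mathbb D$ put $\Delta=m\delta_j$ and $J=[\tau_j,\tau_j+\Delta]$, and consider the events
\[
F_m=\{T>\tau_j+\Delta,\ X_{\tau_j+\Delta}<y_{j+1}\},\qquad G_m=\{\osc_JW\le m^\rho\Delta^H\}.
\]

\begin{lemma}\label{lem:climb}
There is $m_0=m_0(H)$ such that $\PP_0(F_m\cap G_m)\le2^{-m^\nu}$ for $m\ge m_0$.
\end{lemma}

\begin{proof}
Let $R=2m^\rho\Delta^H$. On $F_m\cap G_m$ we have $X_{\tau_j}\ge y_j$ and $X_{\tau_j+\Delta}<y_j+\ell_j$, and also $\ell_j+\osc_JW\le R$. Since $A$ is nondecreasing, it follows that on this event
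\[
X_t\in[y_j-R,y_j+R]\quad\text{for }t\in J,\qquad\qquad\int_Jb(X_t)\,dt\le A_{\tau_j+\Delta}-A_{\tau_j}\le R .
\]
So $X$ spends at most a quarter of $J$ outside the deterministic set
\[
S=\{x\in I\cap[y_j-R,y_j+R]:\ b(x)\le4R/\Delta\}.
\]
By Lemma \ref{lem:scales}(ii) and \eqref{eq:exponents},
\begin{equation}\label{eq:S}
|S|=\int_Sb\,d\mu\le\frac{4R}{\Delta}\,\delta_j\Big(\frac R{\ell_j}\Big)^\beta\le Cm^{\rho-1+\beta(H+\rho)}\Delta^H\le Cm^{-2\nu}\Delta^H .
\end{equation}

Cut $J$ into $n=\lceil m^\nu\rceil$ pieces of length $h=\Delta/n$. Call a piece \emph{slow} if it ends before $T$, if $A$ increases by at most $h^H$ on it, and if $X$ spends at least half of it in $S$.

On $F_m\cap G_m$, the last condition fails for at most $n/2$ pieces. The second one fails for at most $R/h^H=2m^\rho n^H$ pieces. By \eqref{eq:exponents}, this number is at most $n/4$ when $m$ is large. Thus at least $n/4$ pieces are slow.

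We now bound the probability that a piece is slow, conditionally on the past at its left endpoint. Stop $A$ when its increment over the piece reaches $h^H$, and apply Lemma \ref{lem:occupation} with $V=1$ to the process built from this stopped drift. On a slow piece this process coincides with $X$. By Markov's inequality and \eqref{eq:S}, the conditional probability is at most
\[
C\big(|S|/h^H\big)^\alpha\le C\big(m^{-2\nu}n^H\big)^\alpha ,
\]
which is at most $2^{-8}$ when $m$ is large. Whether a piece is slow is known at its right endpoint. Conditioning successively, and summing over the possible sets of slow pieces, we obtain $\PP_0(F_m\cap G_m)\le2^n2^{-8n/4}=2^{-n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Recall that $\rho q=4$ and $\kappa q\le2$. Lemma \ref{lem:memory} and Markov's inequality give
\[
\PP_0(G_m^c)\le C\Lambda m^{-4}+CK^qm^{-2}.
\]
By \eqref{eq:tau} and Lemma \ref{lem:climb},
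\begin{align*}
\frac{\EE_0[\tau_{j+1}-\tau_j]}{\delta_j}&\le1+\sum_{m\in\mathbb D}m\,\PP_0(F_m)\\
&\le C+C\sum_{m\in\mathbb D}m\Big(1\wedge\frac{\Lambda}{m^4}+1\wedge\frac{K^q}{m^2}\Big)\le C_1\big(\Lambda^{1/4}+K^{q/2}\big),
\end{align*}
where $C_1$ does not depend on $C_*$. The right-hand side is at most $\Lambda$ as soon as $C_1(C_*^{1/4}+1)\le C_*$. This closes the induction.
\end{proof}

\section{Proof of the selection results}\label{sec:proofs}

By linear growth and Gronwall's lemma, the paths $X^\eps-\eps W$, $\eps\le1$, are almost surely equi-Lipschitz on compact intervals. So the laws are tight, and every limit point is carried by solutions of the ODE. Below, $x$ denotes a random path whose law is such a limit point, and $\eps\to0$ along the corresponding sequence.

\subsection{The limit does not rest after its departure}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that $r_+>0$. Fix $0<c_0<c_1<c_2<c_3<r_+$, and modify $\Theta$ so that it is constant on each side of $[c_0,c_3]$. For $t\ge0$, $\eta\in(0,1)$ and small $u>0$, consider the open set of paths
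\[
O=\Big\{z:\ z_t\in(c_1,c_2),\ \sup_{0\le v\le u}|\Theta(z_{t+v})-\Theta(z_t)|<\eta u\Big\}.
\]
Suppose that $X^\eps\in O$ and $k\eta u\le\Theta(X^\eps_t)<(k+1)\eta u$, with $k$ an integer. Then, during $[t,t+u]$, the process stays in
\[
I_k=\{y:\ (k-1)\eta u<\Theta(y)<(k+2)\eta u\}\subset(c_0,c_3).
\]
We have $\int_{I_k}dy/b=3\eta u$, and the index $k$ is $\FF_t$-measurable. The variable $\Xi(t,3\eta u)$ of Theorem \ref{thm:exit} is the same for all $k$. The conditional Markov inequality therefore gives $\PP(X^\eps\in O)\le3C_H\eta$. Since $O$ is open,
\begin{equation}\label{eq:O}
\PP(x\in O)\le3C_H\eta .
\end{equation}

By \eqref{eq:clock}, Lebesgue's differentiation theorem and Fubini's theorem, the following holds for almost every $t$. Almost surely on $\{x_t\in(c_1,c_2),\ b(x_t)=0\}$, we have $\Theta(x_{t+u})-\Theta(x_t)=o(u)$, and hence $x\in O$ for all small $u$. By Fatou's lemma and \eqref{eq:O}, this event has probability at most $3C_H\eta$. As $\eta$ is arbitrary, it has probability zero.

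Let $c_1\downarrow0$ and $c_2\uparrow r_+$. We find that, almost surely, $b(x_t)>0$ for almost every $t$ such that $0<x_t<r_+$. By Lemma \ref{lem:ode}, a nondecreasing $x$ is therefore equal to $x^+_{(t-\zeta)_+}$, where $\zeta=\inf\{t:x_t\ne0\}$. The nonincreasing case is symmetric.
\end{proof}

\subsection{The limit leaves the origin at once}

We first show that it is enough for the process to reach a distance of order $\eps$ from the origin.

\begin{lemma}\label{lem:leave}
Suppose that $r_+>0$, and let $t_1,\theta>0$. Then
\[
\PP(x_{2t_1}>0)\ge\liminf_{\eps\to0}\PP\Big(\sup_{[0,t_1]}X^\eps>\theta\eps\Big).
\]
More precisely, for each $\eta>0$ there is $r>0$ such that, for all $\eps>0$,
\[
\PP\Big(\sup_{[0,t_1]}X^\eps>\theta\eps,\ \sup_{[0,2t_1]}X^\eps<r\Big)\le\eta .
\]
The symmetric statements hold if $r_->0$.
\end{lemma}

\begin{proof}
Choose $h\le t_1/2$ such that, with probability at least $1-\eta/2$, the oscillation of $W$ is less than $\theta$ on each subinterval of $[0,2t_1]$ of length $2h$. Let $r<r_+$. Suppose that this event occurs, that $X^\eps$ reaches $\theta\eps$ at a time $\tau\le t_1$, and that $X^\eps<r$ on $[0,2t_1]$.

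Since $b\ge0$ on $(0,r)$, the process stays positive during $[\tau,\tau+2h]$. So it stays in $(0,r)$ during one of the intervals $[kh,(k+1)h]$ with $0\le k\le t_1/h+1$. By Theorem \ref{thm:exit}, this has probability at most $(t_1/h+2)\,C_H\Theta(r)/h$, which is less than $\eta/2$ when $r$ is small.

This proves the second claim. The first follows from the portmanteau theorem, since $\{\sup_{[0,2t_1]}z\ge r\}$ is closed and $x$ is monotone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $b\ge0$ on $[-r,r]$. Then $X^\eps\ge\eps W$ until $X^\eps$ leaves this interval. Hence
\[
\liminf_{\eps\to0}\PP\Big(\sup_{[0,t_1]}X^\eps>\theta\eps\Big)\ge\PP\Big(\sup_{[0,t_1]}W>\theta\Big).
\]
The right-hand side tends to $1$ as $\theta\to0$, by the law of the iterated logarithm at $0$. By Lemma \ref{lem:leave}, $x_{2t_1}>0$ almost surely for every $t_1>0$. Part (a) then gives $x=x^+$.
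\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
It suffices to prove that, for every $t_1>0$,
\begin{equation}\label{eq:AC}
\lim_{\theta\to0}\ \limsup_{\eps\to0}\ \PP\Big(\sup_{[0,t_1]}|X^\eps|\le\theta\eps\Big)=0 .
\end{equation}
Indeed, Lemma \ref{lem:leave} applied on both sides then shows that $x_{2t_1}\ne0$ almost surely, so that $\zeta=0$ in (a).

\medskip
\noindent\emph{Case 1: $b$ is nondecreasing near $0$.} Let $k$ be as in the proof of Lemma \ref{lem:unique}, with $k_u=u$ on $[0,t_1]$. Let $\theta\eps$ be small and $\lambda>0$. Suppose that both $\overline X(w)$ and $\overline X(w+\lambda k)$ stay in $[-\theta\eps,\theta\eps]$ during $[0,t_1]$. Their difference is nonnegative by \eqref{eq:comparison}, so its derivative is at least $\eps\lambda$. Hence $\lambda\le2\theta/t_1$.

The event in \eqref{eq:AC} thus meets each line $w+\RR k$ in a set of parameters of diameter at most $2\theta/t_1$. Since $k$ is a Cameron--Martin direction, we can write $W=\widetilde W+\xi k$, where $\xi$ is a nondegenerate Gaussian variable independent of $\widetilde W$. Conditioning on $\widetilde W$ bounds the probability in \eqref{eq:AC} by $C(t_1)\theta$.

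\medskip
\noindent\emph{Case 2: $H\ge1/2$.} Let $2\eps<\min(r_+,r_-)$. Multiply $b$ by a continuous cutoff with values in $[0,1]$, equal to $1$ on $[-\eps,\eps]$ and supported in $[-2\eps,2\eps]$. Call the resulting drift $\tilde b$, and let $Y$ be the corresponding solution of \eqref{eq:sde}. We have $\sgn(y)\tilde b(y)=|\tilde b(y)|$ and $\tilde b(0)=0$. By uniqueness, $Y=X^\eps$ on $[0,t_1]$ on the event in \eqref{eq:AC}, provided $\theta\le1$.

We claim that, for $0\le s<t$,
\begin{equation}\label{eq:positive}
\EE\big[\sgn(Y_s)(W_t-W_s)\big]\ge0 .
\end{equation}
For $H=1/2$ the expectation is zero. For $H>1/2$, put $G=W_t-W_s$ and $k_u=\EE[W_uG]$. On $[0,s]$, the derivative $k'_u$ is a positive multiple of $(t-u)^{2H-1}-(s-u)^{2H-1}>0$. By the Cameron--Martin formula and \eqref{eq:comparison}, for $\lambda>0$,
\[
\EE\big[\sgn(Y_s)\,e^{\lambda G-\lambda^2\EE G^2/2}\big]=\EE\big[\sgn Y_s(W+\lambda k)\big]\ge\EE\big[\sgn Y_s\big].
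\]
Differentiating at $\lambda=0$ gives \eqref{eq:positive}.

Now sum the inequality $|Y_t|-|Y_s|\ge\sgn(Y_s)(Y_t-Y_s)$ over a partition of $[0,t_1]$. Take expectations, use \eqref{eq:positive}, and let the mesh tend to $0$. Dominated convergence gives
\begin{equation}\label{eq:TV}
\EE\int_0^{t_1}|\tilde b(Y_s)|\,ds\le\EE|Y_{t_1}|\le\eps\big(2+\EE\osc_{[0,t_1]}W\big).
\end{equation}
The last inequality holds because $\tilde b$ vanishes outside $[-2\eps,2\eps]$.

So the mean total variation of the drift term of $Y/\eps$ is bounded uniformly in $\eps$. Lemma \ref{lem:occupation} with $S=[-\theta,\theta]$ bounds the probability in \eqref{eq:AC} by $C(t_1)\theta^\alpha$.
\end{proof}

\subsection{Drifts asymptotic to a power}

\begin{proof}[Proof of Corollary \ref{cor:power}]
Write $\gamma=\gamma_+$ and $a=1/(1-\gamma)$. We use the transition point of \cite{DF14,GM24}, namely $t_\eps=\eps^{1/(a-H)}$ and $x_\eps=t_\eps^a$. The process $Z^\eps_t=X^\eps_{t_\eps t}/x_\eps$ solves the equation with unit noise, still denoted by $W$, and with drift $b_\eps(z)=x_\eps^{-\gamma}b(x_\eps z)$.

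These drifts converge locally uniformly to
\[
f(z)=A^+z_+^\gamma-\one_{\{\gamma_-=\gamma\}}A^-(-z)_+^\gamma .
\]
By compactness and Lemma \ref{lem:unique}, $Z^\eps$ converges in law to the solution $Z$ with drift $f$ and unit noise. By scaling, $Z_L/L^a$ has the law at time $1$ of the solution with drift $f$ and noise intensity $L^{H-a}$. Since $f$ is nondecreasing, Theorem \ref{thm:main}(b) or (c) applies to it. So there is $c>0$ such that
\[
p_L^\pm=\PP(\pm Z_L>cL^a)\quad\text{satisfy}\quad p_L^++p_L^-\to1\quad\text{as }L\to\infty ,
\]
and $p^+_L\to1$ if $\gamma_+<\gamma_-$.

For small $r>0$ we have $b_\eps(z)\ge A^+z^\gamma/2$ on $(0,r/x_\eps)$. Suppose that $Z^\eps_L>cL^a$, and put $U_t=Z^\eps_t-(W_t-W_L)$ for $t\ge L$. As long as $|W_t-W_L|\le U_t/2$ and $Z^\eps_t<r/x_\eps$, we have $U'\ge c'U^\gamma$. Therefore $U_t\ge c''t^a$, where $c''>0$ does not depend on $L$, $r$ or $\eps$.

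The event that $|W_t-W_L|<c''t^a/2$ for all $t\ge L$ has probability $1-\eta_L$, and $\eta_L\to0$ because $a>H$. On this event, $Z^\eps_t\ge c''t^a/2$ until $Z^\eps$ reaches $r/x_\eps$. So $X^\eps$ reaches $r$ before time $t_\eps L+Cr^{1-\gamma}$.

Let $\eps\to0$ and then $r\to0$. By part (a), $\PP(x=x^+)\ge p_L^+-\eta_L$. If $\gamma_-=\gamma$, the same argument gives $\PP(x=x^-)\ge p_L^--\eta_L$. Letting $L\to\infty$, we conclude that $x\in\{x^+,x^-\}$ almost surely and that $\PP(x=x^+)=\lim_Lp^+_L$. This limit depends only on $f$ and $H$.
\end{proof}

\subsection{The selected solution depends on the noise}

The idea is to place thin, tall spikes on the left of the origin. Their area is too small to affect Brownian motion, but a smoother noise cannot cross them against the drift.

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $n\ge10$ put $a_n=2^{-n}$, $w_n=a_n^{5/4}/n$ and $J_n=[-a_n-w_n,-a_n]$. Let $g_n$ be a continuous function with $0\le g_n\le a_n^{1/4}$, equal to $a_n^{1/4}$ on $J_n$, and supported in the concentric interval of length $3w_n$. These supports are disjoint. Define
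\[
b(y)=\sqrt y\quad(y\ge0),\qquad\qquad b(y)=-|y|^{2/3}-\sum_ng_n(y)\quad(y<0).
\]
This drift is continuous and $r_\pm=\infty$. By Theorem \ref{thm:main}(c), for $H\ge1/2$ every limit point is of the form $p\,\delta_{x^+}+(1-p)\,\delta_{x^-}$. It remains to find $p$.

\medskip
\noindent\emph{The case $H=1/2$.} Let $\Phi(y)=\int_0^yb$ and $S_\pm=\int_0^1\exp(-2\Phi(\pm y)/\eps^2)\,dy$. By the scale function formula, $X^\eps$ reaches $1$ before $-1$ with probability $S_-/(S_-+S_+)$. As $y\downarrow0$ we have $\Phi(y)=\frac23y^{3/2}$. On the other side $\Phi(-y)=o(y^{3/2})$, because $\int g_n\le3a_n^{3/2}/n$. Hence $S_+\le C\eps^{4/3}$, while $S_-/\eps^{4/3}\to\infty$. So $p=1$.

\medskip
\noindent\emph{The case $H>1/2$.} The condition $H>1/2$ is equivalent to $\frac2{2-H}<\frac4{5-4H}$. We can thus choose $H'<H$ and exponents $e_1,e_2$ such that
\[
\frac2{2-H}<e_1<e_2<\frac4{5-4H'} .
\]
Let $n=n(\eps)$ be such that $\eps^{e_2}\le a_n<2\eps^{e_2}$.

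We first show that $X^\eps$ passes to the left of $J_n$. Put $\ell=\eps^{e_1}$ and $t_1=(\ell/\eps)^{1/H}$. Then $t_1\to0$, and $t_1\sqrt\ell=o(\ell)$ because $e_1>2/(2-H)$. The process $Z_u=X^\eps_{t_1u}/\ell$ satisfies
\[
Z_u\le\widetilde W_u+o(1)\int_0^u\sqrt{(Z_v)_+}\,dv ,
\]
where $\widetilde W$ has the law of $W$. Hence $\sup_{u\le1}(Z_u-\widetilde W_u)_+\to0$ in probability. We have $\min_{[0,1]}\widetilde W<0$ almost surely, and $a_n+w_n=o(\ell)$. So with probability tending to $1$, $X^\eps$ goes below $-a_n-w_n$ before time $t_1$.

Next we show that it does not come back. An upward crossing of $J_n$ during $[s,t]\subset[0,1]$ requires
\[
\eps\|W\|_{H';[0,1]}(t-s)^{H'}\ge w_n+a_n^{1/4}(t-s)\ge w_n^{1-H'}\big(a_n^{1/4}(t-s)\big)^{H'}.
\]
This implies
\[
\|W\|_{H';[0,1]}\ge\eps^{-1}a_n^{(5-4H')/4}\,n^{-(1-H')},
\]
and the right-hand side tends to infinity by the choice of $e_2$. Thus $\PP(X^\eps_1\le0)\to1$, and $p=0$.
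\end{proof}

\begin{remark}\label{rem:trap}
Delete the term $-|y|^{2/3}$ from this drift. Then $r_-=0$, while still $r_+=\infty$. For $H>1/2$, the argument above shows that $\PP(X^\eps_t\le0)\to1$ for each $t>0$. By Theorem \ref{thm:main}(a), $X^\eps\to0$. So the assumption on the left of the origin in (b) cannot be dropped.
\end{remark}

\section{Some technical estimates}\label{sec:technical}

The first lemma bounds the oscillation of $W$ in terms of the quantities $M(t,v)$ defined in \eqref{eq:M}.

\begin{lemma}\label{lem:pathwise}
Almost surely, for all $t\ge0$ and $\Delta>0$,
\[
\osc_{[t,t+\Delta]}W\le C\Delta^H\sum_{k\ge0}2^{-k(1-H)}M(t,2^k\Delta).
\]
\end{lemma}

\begin{proof}
Put $\bar H=H-1/2$. Integration by parts gives, for all $t$ and $u>0$ simultaneously,
\begin{align*}
W_{t+u}-W_t={}&u^{\bar H}(B_{t+u}-B_t)+\bar H\int_0^uv^{\bar H-1}(B_{t+u-v}-B_{t+u})\,dv\\
&+\bar H\int_0^\infty\big[(u+v)^{\bar H-1}-v^{\bar H-1}\big](B_{t-v}-B_t)\,dv .
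\end{align*}
Let $u\le\Delta$. Within $[t-\Delta,t+\Delta]$, an increment of $B$ over a length $v$ is at most $M(t,\Delta)\Delta^\kappa v^{1/2-\kappa}$. Since $\kappa<H$, the first two terms and the part $v\le\Delta$ of the third are bounded by $CM(t,\Delta)\Delta^H$.

For $2^{k-1}\Delta\le v\le2^k\Delta$ with $k\ge1$, the bracket is at most $C\Delta v^{\bar H-2}$ in absolute value, and $|B_{t-v}-B_t|\le M(t,2^k\Delta)(2^k\Delta)^{1/2}$. This range therefore contributes at most $C\Delta^H2^{-k(1-H)}M(t,2^k\Delta)$.
\end{proof}

The second lemma says that an adapted drift of bounded variation cannot keep the process in a set of small measure.

\begin{lemma}\label{lem:occupation}
Let $\alpha=\frac{1-H}{2(1+H)}$. Let $\tau\ge0$ be a finite stopping time and $h>0$. Let $Y=A+W$ on $[\tau,\tau+h]$, where $A$ is continuous and adapted. Suppose that the total variation of $A$ on this interval has $\FF_\tau$-conditional mean at most $Vh^H$, where $V$ is $\FF_\tau$-measurable. Then, for every Borel set $S$,
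\[
\EE_\tau\Big[\frac1h\int_\tau^{\tau+h}\one_S(Y_t)\,dt\Big]\le C(1+V)\Big(\frac{|S|}{h^H}\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
By the strong Markov property of $B$ and scaling, we may take $\tau=0$ and $h=1$. We may also assume $0<|S|\le1$. Let $\Gamma=\EE_0\int_0^1\delta_{Y_t}dt$. Let $\varphi_r$ be the centred Gaussian density with standard deviation $r$, and put $\psi_r=\varphi_{r/2}-\varphi_r$.

Fix $r,s\in(0,1]$. For $t\ge s$, put $Y^s_t=A_{t-s}+W_t$. Conditionally on $\FF_{t-s}$, this variable is Gaussian with standard deviation $cs^H$. Hence
\[
\big\|\EE_0\,\psi_r(\cdot-Y^s_t)\big\|_{L^1}\le\|\psi_r*\varphi_{cs^H}\|_{L^1}\le Cr/s^H .
\]
On the other hand,
\[
\|\psi_r(\cdot-Y_t)-\psi_r(\cdot-Y^s_t)\|_{L^1}\le\frac Cr|A_t-A_{t-s}|,\qquad\EE_0\int_s^1|A_t-A_{t-s}|\,dt\le sV .
\]
The times $t<s$ contribute at most $2s$ to $\|\Gamma*\psi_r\|_{L^1}$. Taking $s=r^{2/(1+H)}$, we obtain
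\[
\|\Gamma*\psi_r\|_{L^1}\le C\big(s+r/s^H+Vs/r\big)\le C(1+V)r^{2\alpha}.
\]
We sum this bound over the scales $2^{-k}r$, $k\ge0$. Since $\Gamma*\varphi_{2^{-k}r}\to\Gamma$ weakly, the total variation norm of $\Gamma-\Gamma*\varphi_r$ is at most $C(1+V)r^{2\alpha}$. Consequently
\[
\Gamma(S)\le C|S|/r+C(1+V)r^{2\alpha},
\]
and it remains to choose $r=|S|^{1/2}$.
\end{proof}

\end{document}
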